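# Steady Gradient Ricci Solitons with $O(p)\times O(q)$ Symmetry via the Maximum Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lavoyer and Peachey on $O(p)\times O(q)$ symmetric steady gradient Ricci solitons with positive curvature operator. The solitons are obtained as limits of Ricci flows starting from explicit convex graphs. The existence and uniqueness theory for expanding solitons is not used.

## 1. Introduction

A complete Riemannian manifold $(M,g)$ with a smooth function $f$ is a steady gradient Ricci soliton if
$$\operatorname{Ric}=\nabla^2 f. \tag{1.1}$$
Such a metric moves under the Ricci flow by diffeomorphisms alone.

The classical examples, Hamilton's cigar [Ham88] and the Bryant soliton [Bry], are rotationally symmetric. Lai [Lai24] found positively curved examples with $O(1)\times O(n-1)$ symmetry, and Lavoyer and Peachey [LP25] extended her method to $O(p)\times O(q)$. Chan, Lai and Lee [CLL25] then obtained larger families with non-negative curvature operator.

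For an $O(p)\times O(q)$ symmetric metric, the tangent space at the fixed point, or *vertex*, is $\mathbb R^p\oplus\mathbb R^q$. Let $\lambda_p$ and $\lambda_q$ be the sectional curvatures of planes in the first and second summand. We give a new proof of the main theorem of [LP25].

**Theorem 1.1.** *Let $p,q\geq 2$ be integers and let $\theta\in(0,1)$. There is an $O(p)\times O(q)$ symmetric steady gradient Ricci soliton of dimension $p+q$ which has positive curvature operator and satisfies $\lambda_p=\theta\lambda_q$ at its vertex.*

The proof in [LP25] builds collapsing metrics on the sphere by a smoothing procedure. It resolves the cones over them by Deruelle's expanding solitons [Der16], relying on their existence, uniqueness and continuous dependence, which rest on the Nash–Moser theorem and a continuity method. A volume estimate then produces steady limits, and a splitting argument controls one end of the family. The construction in [CLL25], and the recent approach to Deruelle's theorem in [CLL26], use stability estimates for the Ricci–DeTurck flow.

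We need none of these ingredients. Our initial metrics are given by one formula, both ends of the family are identified by their symmetries, and the estimates follow from the maximum principle.

Strict positivity of the curvature operator needs its own argument. A limit is at first only non-negatively curved, and a suitably scaled product of two cigar or Bryant solitons has all the other properties in Theorem 1.1. We have not found this possibility excluded in [LP25], and we exclude it here by a preserved inequality. We do not treat the results of [LP25] on the geometry at infinity.

**Outline.** Section 2 lists the classical facts that we use. In Section 3 we flow a cone with a rounded tip and solve the heat equation from half the squared length of the position vector. The Hessian of the solution stays between $g+2t\operatorname{Ric}$ and $g+2(t+c)\operatorname{Ric}$ for a constant $c$. In Section 4 we divide this inequality by $2t$ and obtain (1.1) in a limit. Section 5 proves positivity and completes the proof.

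Several ideas are borrowed. Combining a collapsing limit with the intermediate value theorem is Lai's strategy [Lai24]; compare the ellipsoidal families used for mean curvature flow in [HIMW19]. Expanders were obtained as long-time limits of Ricci flows by Schulze and Simon [SS13]. The tensor $\nabla^2F-g-2t\operatorname{Ric}$ and a version of the function $Q_b$ below were used to recognise expanders by Deruelle, Schulze and Simon [DSS24], and the tensor also by Chan, Lee and Peachey [CLP24]. The use of $\operatorname{Ric}$ as a barrier for the Lichnerowicz equation appears in Brendle's work [Bre13]. We do not know of an earlier appearance of Lemma 5.1.

## 2. Preliminaries

We write $\mathcal R$ for the scalar curvature. When $\operatorname{Rm}\ge0$, the eigenvalues of $\operatorname{Rm}$ and of $\operatorname{Ric}$ lie in $[0,\mathcal R/2]$.

### 2.1. Ricci flow

We use the following standard results.

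**(R1)** A complete metric with $|\operatorname{Rm}|\le\Lambda$ generates a unique complete Ricci flow with bounded curvature on compact time intervals [Shi89, CZ06]. In particular, isometries persist. The flow exists on an interval $[0,t_0(n,\Lambda)]$ with curvature at most $C(n,\Lambda)$, and continues as long as its curvature stays bounded. It preserves $\operatorname{Rm}\ge0$ [Ham86, Shi97].

**(R2)** If $|\operatorname{Rm}|\le\Lambda$ on $[0,T]$, then $|\nabla^j\operatorname{Rm}|\le C(n,j,\Lambda,T)$ at time $T$ [Shi89]. If all $\nabla^j\operatorname{Rm}$ are bounded initially, they are bounded on $[0,T]$ in terms of $n,\Lambda,T$ and the initial bounds [CC+08, Chapter 14].

**(R3)** Consider a sequence of complete pointed $n$-manifolds with orthonormal frames at the base points. If each $\nabla^j\operatorname{Rm}$, $j\ge0$, is uniformly bounded and the injectivity radii at the base points have a positive lower bound, then a subsequence converges smoothly to a complete limit [Ham95].

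**(R4)** On a connected Ricci flow with $\operatorname{Rm}\ge0$, the image of $\operatorname{Rm}$ at small positive times is a Lie subalgebra of $\Lambda^2\cong\mathfrak{so}(n)$ invariant under parallel transport [Ham86, §8]. Hence the same holds on a steady soliton with $\operatorname{Rm}\geq 0$.

Let $\Box=\partial_t-\Delta$ and $\Box_L=\partial_t-\Delta_L$, where
$$(\Delta_Lh)_{ij}=\Delta h_{ij}+2R_{ikjl}h_{kl}-R_{ik}h_{kj}-R_{jk}h_{ki}$$
is the Lichnerowicz Laplacian. Along a Ricci flow we have, for any function $v$ and constant $b$ (see [CLN06, Chapter 2]),
$$\Box_L\nabla^2v=\nabla^2\Box v,\qquad \Box_L\big(g+2(t+b)\operatorname{Ric}\big)=0,\qquad \Box\mathcal R=2|\operatorname{Ric}|^2, \tag{2.1}$$
$$\Box|\nabla v|^2=2\langle\nabla\Box v,\nabla v\rangle-2|\nabla^2v|^2,\qquad \Box v_t=(\Box v)_t+2\langle\operatorname{Ric},\nabla^2v\rangle. \tag{2.2}$$
The middle identity in (2.1) follows from $\Box_L\operatorname{Ric}=0$ and $\Delta_Lg=0$.

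Call a family of metrics on $\mathbb R^n$ *uniformly Euclidean* if it is uniformly equivalent to the Euclidean metric and its coordinate derivatives of each order are uniformly bounded. By (R2) and integration of the flow equation, this property persists on $[0,T]$ along a Ricci flow of bounded curvature. The constants depend only on the initial ones, on $T$ and on the curvature bound. We denote points of $\mathbb R^n$ by $z$.

**Lemma 2.1.** *Let $g(t)$, $t\in[0,T]$, be a uniformly Euclidean Ricci flow with $\operatorname{Rm}\ge0$. Let $h$ be a function with $\Box h\ge0$, or a symmetric two-tensor with $\Box_Lh\ge0$. If $|h|=O(1+|z|^4)$ and $h\ge0$ at $t=0$, then $h\geq0$ on $[0,T]$.*

*Proof.* This is Hamilton's argument, which we recall for tensors. Put $\psi=e^{\Lambda t}(1+|z|^2)^3$. For large $\Lambda$ we have $\Box_L(\psi g)=(\Box\psi)g-2\psi\operatorname{Ric}>0$. For $\varepsilon>0$, the tensor $\tilde h=h+\varepsilon\psi g$ is positive initially and outside a compact set. At a first null vector $v$ we would have $\partial_t\tilde h(v,v)\le0$. We would also have $\Delta_L\tilde h(v,v)\ge0$, since $\tilde h\geq0$ and the sectional curvatures are non-negative. This contradicts $\Box_L\tilde h>0$. Now let $\varepsilon\downarrow0$. ∎

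### 2.2. Symmetric manifolds

From now on $n=p+q$, and $G=O(p)\times O(q)$ acts in the standard way on points $z=(x,y)\in\mathbb R^p\times\mathbb R^q$. As in [LP25], a Riemannian manifold is *$G$ symmetric* if it has an isometric $G$-action and is equivariantly diffeomorphic to $\mathbb R^n$.

Suppose that $G$ acts isometrically, fixing a point $o$, with the standard representation on $T_oM$. Let $\Sigma_p$ be the component through $o$ of the fixed set of $O(q)$. It is totally geodesic and tangent to $\mathbb R^p$.

Invariance under coordinate reflections shows that each $e_i\wedge e_j$ is an eigenvector of $\operatorname{Rm}$ at $o$. Invariance under permutations then shows that $\operatorname{Rm}$ acts on
$$\Lambda^2\mathbb R^p,\qquad \Lambda^2\mathbb R^q,\qquad \mathbb R^p\wedge\mathbb R^q$$
by scalars $\lambda_p$, $\lambda_q$ and $\lambda_{pq}$ respectively.

## 3. Smooth Collapsing Cones

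Fix a smooth even function $\chi\ge0$ which is supported in $[-1,1]$, is non-increasing on $[0,\infty)$, and satisfies $\int_0^1\chi=1$. Define $\phi$ by $\phi''=\chi$ and $\phi(\rho)=|\rho|$ for $|\rho|\ge1$. Then $\phi$ is even and positive, $\phi\ge|\rho|$ and $|\phi'|\le1$. For $\rho>0$,
$$0\le\phi-\rho\phi'=\int_\rho^\infty r\chi(r)\,dr\le\chi(\rho)\le\frac{\phi'}{\rho}. \tag{3.1}$$

For $m\in\mathbb N$ and $s\in[0,1]$, set
$$u(x,y)=m\,\phi(\rho),\qquad \rho=\sqrt{s^2|x|^2+|y|^2},\qquad c=m^2.$$
Let $g_0$ be the metric induced on $\mathbb R^n$ by the graph $X=(z,u(z))\in\mathbb R^{n+1}$, and let $F_0=\frac12|X|^2$. Both are $G$-invariant. For fixed $m$, the metrics $g_0$, $s\in[0,1]$, form a uniformly Euclidean family. Note that
$$2F_0\ge|z|^2,\qquad 2F_0\ge m^2|y|^2. \tag{3.2}$$

**Lemma 3.1.** *The metric $g_0$ has $\operatorname{Rm}\ge0$, and*
$$g_0\le\nabla^2F_0\le g_0+2c\operatorname{Ric},\qquad 0\le 2F_0-|\nabla F_0|^2\le4c^2\mathcal R .$$

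*Proof.* Let $L=\sqrt{1+|Du|^2}$, let $\nu$ be the upward unit normal, and let $A=D^2u/L$ be the second fundamental form. Put
$$\sigma=\langle X,\nu\rangle=m(\phi-\rho\phi')/L\ge0.$$
Then
$$\nabla^2F_0=g_0+\sigma A,\qquad 2F_0-|\nabla F_0|^2=\sigma^2 .$$
The Euclidean Hessian of $\phi(|\cdot|)$ has eigenvalues $\phi''$ and $\phi'/\rho$, both at least $\chi(\rho)$. So $A\ge0$, and $\operatorname{Rm}\ge0$ by the Gauss equation. Moreover, for $v\in\{0\}\times\mathbb R^q$, (3.1) and $|Du|\le m$ give
$$A(v,v)\ge\frac{m\chi(\rho)}{L}|v|^2\ge\sigma|v|^2\ge\frac{\sigma}{2c}\,g_0(v,v).$$
As $q\ge2$, at least two principal curvatures $\kappa_i$ are at least $\sigma/2c$. The eigenvalues of $\operatorname{Ric}$ are $\kappa_i\sum_{j\ne i}\kappa_j$, so $2c\operatorname{Ric}\ge\sigma A$ and $4c^2\mathcal R\ge\sigma^2$. ∎

Let $g(t)$ be the Ricci flow from $g_0$, and let $o$ be the origin. By (R1), the flow is $G$-invariant and has $\operatorname{Rm}\geq0$.

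**Proposition 3.2.** *The flow exists for all $t\ge0$, and its curvature at $(o,t)$ depends continuously on $s$. There is a $G$-invariant solution of $\Box F=0$ with $F(\cdot,0)=F_0$ such that*
$$g+2t\operatorname{Ric}\le\nabla^2F\le g+2(t+c)\operatorname{Ric}. \tag{3.3}$$
*The function $E(t)=2F(o,t)-2nt$ is positive and non-decreasing, and*
$$4t^2\sup\mathcal R(\cdot,t)\le E(t)\le4(t+c)^2\,\mathcal R(o,t). \tag{3.4}$$

*Proof.* We first work on a compact interval of existence, where the flow is uniformly Euclidean. Substituting $F=(1+|z|^2)v$ turns $\Box F=0$ into a uniformly parabolic linear equation for $v$. Its coefficients and initial data are bounded together with all their derivatives. It therefore has a unique bounded solution, all of whose derivatives are bounded [LSU68, Chapter IV]. So $F$ is $G$-invariant, and $F$ and its derivatives are $O(1+|z|^2)$.

The three tensors in (3.3) solve $\Box_Lh=0$ by (2.1), and they are ordered at $t=0$ by Lemma 3.1. Thus Lemma 2.1 gives (3.3).

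For $b\in\{0,c\}$, consider
$$Q_b=4(t+b)^2\mathcal R+|\nabla F|^2-2F+2nt .$$
By (2.1) and (2.2),
$$\Box Q_b=2\,|g+2(t+b)\operatorname{Ric}|^2-2\,|\nabla^2F|^2 .$$
If $0\le h\le h'$, then $|h'|^2-|h|^2=\langle h'-h,h'+h\rangle\ge0$. Hence (3.3) gives $\Box Q_0\le0\le\Box Q_c$. Lemma 3.1 gives $Q_0\le0\le Q_c$ at $t=0$, and by Lemma 2.1 these inequalities persist.

By symmetry $\nabla F(o,t)=0$, so $Q_c(o,t)\ge0$ is the second inequality in (3.4). Next, if $d=d_{g(t)}(z,o)$, then $\nabla^2F\ge g$ implies
$$F(o,t)\ge F(z,t)-d\,|\nabla F|(z,t)+\tfrac12d^2\ge F(z,t)-\tfrac12|\nabla F|^2(z,t).$$
Together with $Q_0\le0$, this gives the first inequality in (3.4).

We have $E(0)>0$ and $E'=2\Delta F(o,t)-2n$. The trace of (3.3), together with (3.4), yields
$$0\le E'\le4(t+c)\mathcal R(o,t)\le\frac{t+c}{t^2}E .$$
By (R1), the curvature, and hence $E$, is bounded on an interval $[0,t_0]$, with $t_0>0$ and the bounds independent of $s$. For $t\geq t_0$, the last inequality bounds $E$ on finite intervals, and (3.4) then bounds the curvature. So the flow exists for all time, and on each $[0,T]$ it is uniformly Euclidean with constants independent of $s$.

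Finally, let $s_j\to s$. By Arzelà–Ascoli, every subsequence of the corresponding flows has a further subsequence converging locally smoothly on $\mathbb R^n\times[0,T]$. The limit is complete with bounded curvature, so by uniqueness it is the flow with parameter $s$. This proves continuity. ∎

We record three consequences of $\operatorname{Ric}\ge0$ and (3.3):
$$g(t)\le g_0,\qquad F\ge F_0,\qquad F(\cdot,t)\text{ strictly increases along geodesics from }o. \tag{3.5}$$

## 4. Constructing the Steady Solitons

**Proposition 4.1.** *For each $\theta\in(0,1)$, a sequence of rescaled time slices of the flows above converges smoothly, based at $o$, to a steady gradient soliton $(M,g,f,o)$ with $\operatorname{Rm}\geq0$, $\mathcal R(o)=1$ and $\nabla f(o)=0$. The group $G$ acts isometrically on $M$, preserving $f$ and $o$, with the standard representation on $T_oM$. At $o$ we have $\lambda_p=\theta\lambda_q$.*

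*Proof.* Fix $m$, put $T=m^3$, and consider $\lambda_p$ and $\lambda_q$ for $g(T)$.

- If $s=0$, the flow is invariant under translations in $x$. So $\Sigma_p$ is flat, and $\lambda_p=0\le\theta\lambda_q$.
- If $s=1$, the flow is $O(n)$-invariant. So $\lambda_p=\lambda_q\ge\theta\lambda_q$.

By continuity we can choose $s=s_m$ with $\lambda_p=\theta\lambda_q$. For this choice let $K=\mathcal R(o,T)$, which is positive by (3.4). Since $c\le T$ and $E$ is non-decreasing, (3.4) also gives
$$\mathcal R\le4K\ \text{ at time }T,\qquad \mathcal R\le16K\ \text{ on }[T/2,T]. \tag{4.1}$$

**Claim 4.2.** *$TK\to\infty$ as $m\to\infty$.*

*Proof of Claim.* Work at time $T$, and define $r>0$ by $r^2=T/(1+TK)$. Let $\gamma$ be the unit speed geodesic from $o$ in the direction $\partial_{y_1}$. The Killing field $Y=y_1\partial_{y_2}-y_2\partial_{y_1}$ restricts to a normal Jacobi field along $\gamma$, with $Y(0)=0$ and $|Y'(0)|=1$. The sectional curvatures are at most $2K$, and $2Kr^2\le2$. So Rauch's theorem gives
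$$|Y|(\gamma(r))\ge\frac{\sin(\sqrt{2K}\,r)}{\sqrt{2K}}\ge\frac r2 .$$
On the other hand, (3.2) and (3.5) give $m^2|Y|^2\le m^2|y|^2\le 2F$. By (3.3), (3.4) and (4.1), we have $F(o,T)\le nT+8T^2K$ and $\nabla^2F\le(1+8TK)g$. Therefore
$$\frac{m^2r^2}{8}\le F(\gamma(r),T)\le nT+8T^2K+4T\le(n+8)\,T(1+TK).$$
That is, $m^2\le8(n+8)(1+TK)^2$. ∎

Now set
$$\hat g_m=K\,g(T),\qquad f_m=\frac{F(\cdot,T)-F(o,T)}{2T}.$$
By (4.1), the Claim and (R2), the curvature of $\hat g_m$ and each of its derivatives are bounded independently of $m$. By (3.5) there is no geodesic loop at $o$, so Klingenberg's lemma gives $\operatorname{inj}_{\hat g_m}(o)\ge\pi/\sqrt2$.

Take the normalised coordinate vectors as a frame at $o$. By (R3), a subsequence converges to a complete manifold $(M,g,o)$ with $\operatorname{Rm}\ge0$, $\mathcal R(o)=1$ and $\lambda_p=\theta\lambda_q$.

Dividing (3.3) by $2T$ gives
$$0\le\nabla^2f_m-\operatorname{Ric}(\hat g_m)\le\Big(\frac1{2TK}+\frac2m\Big)\hat g_m ,$$
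and the coefficient on the right tends to zero. As $f_m$ and $df_m$ vanish at $o$, a subsequence of $f_m$ converges in $C^1_{loc}$. The limit $f$ solves (1.1) weakly, hence is smooth, and $\nabla f(o)=0$.

Each element $\varphi\in G$ is an isometry of $\hat g_m$ fixing $o$, and its differential in our frame does not depend on $m$. By Arzelà–Ascoli, these isometries subconverge to an isometry of $(M,g)$ with the same differential. Isometries fixing $o$ are determined by their differentials there, so $G$ becomes a compact subgroup of the isometry group. Finally, $f\circ\varphi-f$ has zero Hessian and vanishes to first order at $o$, so it is zero. ∎

## 5. Positivity of the Curvature Operator

Put $k=p-1$. Away from $\{x=0\}$, the $O(p)$-invariance of the flows in Section 3 makes them warped products
$$g(t)=g_B+\alpha^2g_{\mathbb S^k},\qquad B=(0,\infty)\times\mathbb R^q.$$
Let $\varrho$ be the Ricci curvature of a unit vector tangent to the fibre $\mathbb S^k$. The next inequality fails on the cigar and on the Bryant soliton, and this is what will exclude a product limit.

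**Lemma 5.1.** *Along these flows, $w:=\alpha^2\varrho-k(1-|\nabla\alpha|^2)\ge0$.*

*Proof.* At $t=0$ we have $\alpha=|x|$. Where $x,y\neq0$, the orbits of $O(p)$ and $O(q)$ are tangent to principal directions of the graph, with principal curvatures
$$\kappa=\frac{ms^2\phi'}{\rho L}\ \le\ \tilde\kappa=\frac{m\phi'}{\rho L}.$$
Moreover $1-|\nabla\alpha|^2=(\partial u/\partial|x|)^2/L^2=\alpha^2\kappa^2$. The Gauss equation gives $\varrho\ge\kappa\big((k-1)\kappa+\tilde\kappa\big)\ge k\kappa^2$, so $w\ge0$ initially.

To compute the evolution, write
$$a=\log\alpha,\qquad S=-\alpha^{-1}\nabla_B^2\alpha,\qquad U=e^{-2a}-|\nabla a|^2 .$$
Non-negativity of the sectional curvature gives $S\ge0$ and $\operatorname{Ric}_B\ge0$. With respect to $TB\oplus T\mathbb S^k$, the warped product formulae read
$$\operatorname{Ric}=(\operatorname{Ric}_B+kS)\oplus\varrho\operatorname{Id},\qquad \nabla^2a=(-S-da\otimes da)\oplus|\nabla a|^2\operatorname{Id},$$
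where $\varrho=\operatorname{tr}S+(k-1)U$. Since $a_t=-\varrho$, it follows that $\Box a=-(k-1)e^{-2a}$. Then (2.2) and the chain rule give
$$\begin{aligned}
\Box a_t&=2(k-1)e^{-2a}a_t+2\langle\operatorname{Ric},\nabla^2a\rangle,\\
\Box|\nabla a|^2&=4(k-1)e^{-2a}|\nabla a|^2-2|\nabla^2a|^2,\\
\Box e^{-2a}&=2(k-1)e^{-4a}-4e^{-2a}|\nabla a|^2 .
\end{aligned}$$
Hence the function
$$W:=e^{-2a}w=\operatorname{tr}S-U=-a_t+k|\nabla a|^2-ke^{-2a}$$
satisfies
$$\tfrac12\Box W=(k-1)e^{-2a}W+k(k+1)e^{-2a}|\nabla a|^2-\langle\operatorname{Ric}+k\nabla^2a,\nabla^2a\rangle. \tag{5.1}$$
To estimate the last term, note that
$$\operatorname{Ric}+k\nabla^2a=(\operatorname{Ric}_B-k\,da\otimes da)\oplus(W+ke^{-2a})\operatorname{Id}.$$
Using $\langle\operatorname{Ric}_B,S+da\otimes da\rangle\ge0$, and then $S(\nabla a,\nabla a)\le|\nabla a|^2\operatorname{tr}S=|\nabla a|^2(W+U)$, we find
$$\begin{aligned}
\langle\operatorname{Ric}+k\nabla^2a,\nabla^2a\rangle
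&\le kS(\nabla a,\nabla a)+k|\nabla a|^4+k|\nabla a|^2(W+ke^{-2a})\\
&\le k|\nabla a|^2\big(2W+(k+1)e^{-2a}\big).
\end{aligned}$$
So (5.1) gives $\frac12\Box W\ge\big((k-1)e^{-2a}-2k|\nabla a|^2\big)W$. As $\Box e^{2a}=-2(k-1)-4e^{2a}|\nabla a|^2$, the product rule turns this into
$$\Box w+4\langle\nabla a,\nabla w\rangle\ge-4(k-1)|\nabla a|^2w. \tag{5.2}$$

We have $w=\alpha^2\operatorname{tr}S+|\nabla\alpha|^2-1\ge-1$. Also, $w$ extends continuously by zero to $\{x=0\}$, because $\alpha\to0$ and $|\nabla\alpha|\to1$ there.

Suppose that $w+\varepsilon F$ is negative somewhere on $\mathbb R^n\times[0,T]$, for some $\varepsilon,T>0$. Since $F\ge|z|^2/2$, it attains a negative minimum. At that point $w<0$, so $t>0$ and $x\ne0$. Applying $\Box+4\langle\nabla a,\nabla\,\cdot\,\rangle$ there, and using (5.2) and (3.3), we obtain
$$0\ge4\varepsilon\langle\nabla a,\nabla F\rangle=4\varepsilon\,\nabla^2F(e,e)\ge4\varepsilon,$$
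where $e$ is a unit vector tangent to the fibre. This is a contradiction, and letting $\varepsilon\downarrow0$ proves the lemma. ∎

*Proof of Theorem 1.1.* Let $(M,g,f,o)$ be the soliton from Proposition 4.1.

We first pass Lemma 5.1 to the limit. For $\hat g_m$ or for $g$, let $e_1,e_2\in\mathbb R^p$ be the first two frame vectors, and let $\gamma(r)=\exp_o(re_1)$. Let $J$ be the Jacobi field along $\gamma$ with $J(0)=0$ and $J'(0)=e_2$, and write $\alpha(r)=|J(r)|$.

For $\hat g_m$, the geodesic runs along the $x_1$-axis and $J$ is the restriction of $x_1\partial_{x_2}-x_2\partial_{x_1}$. So $\alpha(r)$ is the warping function, whose gradient is tangent to $\gamma$ by symmetry. It is positive and concave on $(0,\infty)$, hence non-decreasing. Lemma 5.1 is scale invariant, so
$$\alpha'\ge0,\qquad \operatorname{Ric}(J,J)\ge k\,(1-\alpha'^2). \tag{5.3}$$
By smooth convergence, (5.3) also holds for $g$. As $\alpha'(0)=1$, we have $\alpha>0$ on $(0,\infty)$. In polar coordinates, the metric of $\Sigma_p\subset M$ is $dr^2+\alpha^2g_{\mathbb S^k}$.

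We claim that $\lambda_{pq}>0$. Suppose instead that $\lambda_{pq}=0$. Then $\lambda_p>0$, because $\mathcal R(o)=1$ and $\lambda_p=\theta\lambda_q$. By (R4), the kernel of $\operatorname{Rm}$ is parallel. Since $\Sigma_p$ is totally geodesic, it follows that along $\gamma$ every plane spanned by a tangent and a normal vector to $\Sigma_p$ has zero curvature. Thus
$$\operatorname{Ric}(J,J)=-\alpha\alpha''+(k-1)(1-\alpha'^2),$$
and (5.3) becomes $-\alpha''/\alpha\ge U$, where $U=(1-\alpha'^2)/\alpha^2$. Consequently
$$U'=\frac{2\alpha'}{\alpha}\Big(-\frac{\alpha''}{\alpha}-U\Big)\ge0 .$$
As $U(r)\to\lambda_p$ when $r\downarrow0$, we conclude that $\alpha''\le-\lambda_p\alpha$. This is impossible for a positive non-decreasing function on $(0,\infty)$, and the claim follows.

The image of $\operatorname{Rm}$ at $o$ therefore contains $\mathbb R^p\wedge\mathbb R^q$, which generates $\mathfrak{so}(n)$ as a Lie algebra. By (R4), $\operatorname{Rm}$ has full rank everywhere, so $\operatorname{Rm}>0$.

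It remains to identify $M$ equivariantly with $\mathbb R^n$. Since $\nabla^2f=\operatorname{Ric}>0$, the function $f$ is proper and has positive derivative along every geodesic leaving $o$. Use a radial cutoff to form a $G$-invariant vector field $Z$ which equals $r\partial_r$ near $o$ and $\nabla f$ outside a small ball. Then $Zf>0$ away from $o$, and $Z$ is complete because $|\nabla f|^2=1-\mathcal R\le1$. So every orbit of its flow $\Psi_\tau$ tends to $o$ as $\tau\to-\infty$. The expression
$$v\longmapsto\Psi_\tau\big(\exp_o(e^{-\tau}v)\big)$$
is independent of $\tau$ once $\tau$ is large, and it defines an equivariant diffeomorphism $T_oM\to M$. Hence $(M,g,f)$ is $O(p)\times O(q)$ symmetric, has positive curvature operator, and satisfies $\lambda_p=\theta\lambda_q$ at its vertex. ∎
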